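\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\sL}{\mathsf L}
\newcommand{\per}{\operatorname{per}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf A tree formula for intersection numbers, and their complexity}\\[20pt]
{\bf Abstract}
\end{center}

We write every Witten--Kontsevich intersection number as a signed sum, over rooted trees, of products of factorials and double factorials. Equivalently, the $n$-point function is a single $n\times n$ determinant acting on a product of one-point series. This removes the Kostka numbers and the auxiliary coefficients from the formula of Eynard and Mitsios, which we recover with its sharp range. The new formula is evaluated in $3^nn^2g^{1+o(1)}$ arithmetic operations, against their $O(g^{n^2+n})$. We then prove that computing intersection numbers is \#P-hard, even for input in unary, and that the singly exponential dependence on $n$ is optimal under the counting exponential-time hypothesis.

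\section{Introduction}

The intersection numbers of $\psi$-classes can be generated by several recursions. It is natural to ask for a closed formula instead, and to ask how efficient such a formula can be. This article addresses both questions.

\subsection{Witten--Kontsevich intersection numbers}

For $n\ge1$ and $2g-2+n>0$, let $\psi_1,\dots,\psi_n$ be the cotangent classes on $\overline{\mathcal M}_{g,n}$, and set
\begin{equation}
\la\tau_{d_1}\cdots\tau_{d_n}\ra_g\coloneqq\int_{\overline{\mathcal M}_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}.
\end{equation}
This vanishes unless $|d|\coloneqq\sum_i d_i$ equals $3g-3+n$. Unstable brackets are set to zero. We use two generating series,
\begin{equation}
A_{g,n}(u)\coloneqq\sum_d\la\tau_{d_1}\cdots\tau_{d_n}\ra_g\prod_{i=1}^n u_i^{d_i},\qquad
\omega_{g,n}(x)\coloneqq\sum_d\la\tau_{d_1}\cdots\tau_{d_n}\ra_g\prod_{i=1}^n\frac{(2d_i+1)!!}{x_i^{d_i+3/2}} .
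\end{equation}
We write $e_k$, $p_k$, $s_\nu$ for the elementary, power-sum and Schur polynomials in $u_1,\dots,u_n$, and $\Delta(u)=\prod_{i<j}(u_i-u_j)$.

The main theorem of Eynard and Mitsios \cite{EM22} is the formula, for $n\ge3$,
\begin{equation}\label{eq:EM}
\la\tau_{\lambda_1}\cdots\tau_{\lambda_n}\ra_g=\frac1{24^g}\sum_{r=0}^{\min(g,\binom{n-1}2)}12^r\sum_{\nu,\mu}D_{r,n}(\nu)\,Q_{\nu,\mu}\,\tilde K_{\mu,\lambda}.
\end{equation}
Here $|\nu|=3r-3+n$ and $|\mu|=3g-3+n$, the $Q_{\nu,\mu}$ are determinants, and the $\tilde K_{\mu,\lambda}$ are normalized Kostka numbers. The coefficients $D_{r,n}(\nu)$ do not depend on $g$, but they are not given in closed form. They are defined by expanding an auxiliary polynomial
\[
P_n=\sum_rP_{r,n},\qquad P_{r,n}=\sum_\nu D_{r,n}(\nu)\,s_\nu,
\]
whose definition we recall in subsection \ref{sec:EM}. For fixed $n$, the cost of \eqref{eq:EM} is bounded in \cite{EM22} by $O(g^{n^2+n})$ arithmetic operations.

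\subsection{Main results}

Let $T$ be a rooted tree on the vertex set $\{1,\dots,n\}$, with root $\rho$. We denote by $c_j$ the number of children of $j$, by $T_j$ the set formed by $j$ and its descendants, and by $j^+$ the parent of $j\ne\rho$. The bracket $[\,\cdot\,]$ of a condition is $1$ if it holds and $0$ otherwise.

\begin{definition}[Tree sum]
For $d\in\mathbb N^n$ and $g\ge0$, set
\begin{equation}\label{eq:S}
S_g(d)\coloneqq\frac1{24^g}\sum_T\ \sum_{k_1+\dots+k_n=g}\ \prod_{i=1}^n\frac{(6k_i+2c_i-1)!!}{k_i!}\ \prod_{j\ne\rho}\bigl([\delta_j\ge0]-[j>j^+]\bigr),
\end{equation}
where $k_i\ge0$, $(-1)!!=1$, and
\begin{equation}\label{eq:delta}
\delta_j\coloneqq1+\sum_{i\in T_j}(d_i-3k_i-1).
\end{equation}
We also set $S_{-1}\coloneqq0$.
\end{definition}

For a vector $v=(v_1,\dots,v_n)$, let $\sL[v]$ be obtained by replacing with $v$ the last column of the matrix
\begin{equation}
\sL_{ij}\coloneqq-\frac{y_j}{x_i-x_j}\quad(i\ne j),\qquad \sL_{ii}\coloneqq\sum_{j\ne i}\frac{y_j}{x_i-x_j}.
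\end{equation}

\begin{theorem}[Main theorem]\label{thm:main}
Let $n\ge1$ and $d\in\mathbb N^n$. If $|d|=3g-3+n$, then
\begin{equation}\label{eq:main}
\la\tau_{d_1}\cdots\tau_{d_n}\ra_g=\frac{S_g(d)-\frac16S_{g-1}(d,0,0)}{(2g-2+n)\prod_i(2d_i+1)!!}.
\end{equation}
If $|d|=3g-2+n$, then
\begin{equation}\label{eq:main0}
\la\tau_0\tau_{d_1}\cdots\tau_{d_n}\ra_g=\frac{S_g(d)}{\prod_i(2d_i+1)!!}.
\end{equation}
In terms of generating series, for $n\ge2$,
\begin{equation}\label{eq:det}
\sum_{g\ge0}(2g-2+n)\,\omega_{g,n}(x)=\det\sL[v]\cdot\prod_{i=1}^nf(x_i),\qquad f(x)\coloneqq\sum_{k\ge0}\frac{(6k-1)!!}{24^kk!}x^{-3k-\frac12}.
\end{equation}
Here $v_i=x_i-\frac16(y_1+\dots+y_n)^2$. The determinant is expanded as a polynomial in the $y_i$, and then $y_i=-2\,\partial/\partial x_i$ acts on $f(x_i)$ only.
\end{theorem}

For instance, $S_1(1,1)=(105-15)/24$ and $S_0(1,1,0,0)=18$, so that $\la\tau_1\tau_1\ra_1=\frac1{24}$.

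As in \eqref{eq:EM}, the outer sum in \eqref{eq:S} is finite and independent of $g$. But there is no longer a sum over $r$, and no coefficient has to be computed beforehand. Theorem \ref{thm:main} also implies \eqref{eq:EM}, in the following sharper form.

\begin{theorem}[The coefficients $D_{r,n}$]\label{thm:EM}
Let $n\ge3$.
\begin{enumerate}
\item $P_{r,n}\neq0$ if and only if $0\le r\le\binom{n-1}2$.
\item $P_n$ has degree exactly $2n-5$ in each variable. In particular $D_{r,n}(\nu)=0$ for $\nu_1>2n-5$.
\item For $r=\binom{n-1}2$,
\begin{equation}\label{eq:top}
e_1P_{r,n}=\frac{e_n^{\,n-2}}{\prod_{k=1}^{n-2}2^k(2k-1)!!}\ \det_{1\le i,j\le n-2}\bigl((j-i+1)\,e_{2i-j}\bigr).
\end{equation}
\end{enumerate}
\end{theorem}

For $n=6$, formula \eqref{eq:top} gives
\[
P_{10,6}=\frac{e_6^4\,(e_4e_3e_2-4e_6e_2e_1+3e_6e_3-4e_5e_4)}{4838400}.
\]
This accounts for the example singled out as unexplained in the conclusion of \cite{EM22}, where only 4 of 187 allowed terms appear.

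Our last result determines the cost of the problem. Recall that the counting exponential-time hypothesis (\#ETH) asserts that, for some $\epsilon>0$, the solutions of a 3-CNF formula in $N$ variables cannot be counted in time $O(2^{\epsilon N})$.

\begin{theorem}[Complexity]\label{thm:cx}
Consider the problem of computing $\la\tau_{d_1}\cdots\tau_{d_n}\ra_g$ from $g,d_1,\dots,d_n$ written in unary.
\begin{enumerate}
\item Formula \eqref{eq:main} can be evaluated with $O(3^nn^2\,\mathsf M(g))$ arithmetic operations, where $\mathsf M(g)=O(g\log g\log\log g)$ is the cost of multiplying two polynomials of degree $g$. It can be evaluated with $3^n(g+n)^{O(1)}$ bit operations.
\item The problem is \#P-hard. More precisely, it is equivalent to the permanent of $0/1$ matrices under polynomial-time Turing reductions.
\item Under \#ETH, there is an $\epsilon>0$ such that no algorithm solves it with $2^{\epsilon n}(g+n)^{O(1)}$ bit operations.
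\end{enumerate}
\end{theorem}

Thus no formula for intersection numbers can be evaluated in time polynomial in both $g$ and $n$, unless $\mathrm{FP}=\#\mathrm P$. Parts 2 and 3 rest on a congruence modulo primes, theorem \ref{thm:cong}.

\subsection{Previously known formulas and algorithms}

\begin{itemize}
\item \textbf{Recursions and integrals.} The KdV hierarchy \cite{Wit91,Kon92} and the Virasoro constraints determine all intersection numbers. Liu and Xu \cite{LX11} gave a recursion for the $n$-point function, which we use in section \ref{sec:cx}. Integral formulas are due to Okounkov \cite{Oko02} and Buryak \cite{Bur17}. Xu \cite{Xu26} recently obtained a formula without signs, indexed by connected multigraphs.

\item \textbf{Sums over cyclic orders.} In \cite{BE09,BDY16}, $\sum_g\omega_{g,n}$ is a sum of $(n-1)!$ traces of products of $2\times2$ matrices. This is the starting point of \cite{EM22}. Guo and Yang \cite{GY21} and Guo, Yang and Zagier \cite[Propositions 1 and 2]{GYZ26} extracted its coefficients, as sums of matrix traces with piecewise linear weights. These are the closest predecessors of \eqref{eq:main}. Our sum does not have fewer terms than theirs. Its advantage is that the summand is a scalar which factorizes along a tree, and this yields both the single determinant and the cost quasi-linear in $g$.

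\item \textbf{Denominators.} The primes dividing the denominators of intersection numbers were studied by Liu and Xu \cite{LX09} and by Holmes \cite{Hol26}. We know of no earlier hardness result for intersection numbers.
\end{itemize}

Some of our tools come from elsewhere. Sums over trees describe compositions of vector fields, as Cayley observed, and a determinant similar to \eqref{eq:det} computes graviton amplitudes \cite{Hod12}. The determinant in \eqref{eq:top} is, up to sign, a minor of the classical limit of the matrix of Koubek and Mussardo for sinh-Gordon form factors \cite{KM93}. Section \ref{sec:cx} uses dynamic programming over subsets \cite{HK62}, the notion of $p$-curvature \cite{Kat70}, and an encoding modelled on the classical reductions to partition problems \cite{GJ79}.

\section{Trees and the KdV hierarchy}

\subsection{Rooted trees}

Give a rooted tree the weight
\[
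w(T)\coloneqq\prod_{j\ne\rho}\frac{y_{j^+}}{x_j-x_{j^+}}=\prod_iy_i^{c_i}\prod_{j\neq\rho}\frac1{x_j-x_{j^+}},
\]
and set $\cT_n\coloneqq\sum_Tw(T)$ and $\cT^*_n\coloneqq\sum_Tx_\rho\,w(T)$.

The rows of $\sL$ sum to zero, so the cofactors along its $i$-th row are all equal. By the directed matrix-tree theorem \cite{Tut48}, their common value is the sum of $w(T)$ over the trees rooted at $i$. Expanding along the last column gives
\begin{equation}\label{eq:mt}
\det\sL[v]=\sum_Tv_\rho\,w(T).
\end{equation}

\begin{lemma}[Adding a vertex]\label{lem:tree}
For $n\ge2$,
\begin{align}
\cT_n&=\sum_{i<n}\frac{y_i-y_n}{x_n-x_i}\ \cT_{n-1}\big|_{y_i\to y_i+y_n},\label{eq:Trec}\\
\cT^*_n&=\sum_{i<n}\frac{y_i-y_n}{x_n-x_i}\ \cT^*_{n-1}\big|_{y_i\to y_i+y_n}\ -\ y_n\cT_{n-1}.\label{eq:Tsrec}
\end{align}
\end{lemma}

\begin{proof}
As functions of $x_n$, the left sides have at most simple poles, located at $x_n=x_i$. Only trees containing the edge $\{i,n\}$ contribute to the residue at $x_i$. This edge contributes $y_i$ if $n^+=i$, and $-y_n$ if $i^+=n$. Contract it to obtain a tree on $\{1,\dots,n-1\}$. To undo the contraction, we choose the direction of the edge, and we attach each child of the merged vertex either to $i$ or to $n$. The first choice gives the factor $y_i-y_n$, and the second replaces $y_i$ by $y_i+y_n$. So the residues of the two sides agree.

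As $x_n\to\infty$, we have $\cT_n\to0$. In $\cT_n^*$ only the trees where $n$ is the root and has one child survive, and their limits add up to $-y_n\cT_{n-1}$.
\end{proof}

\subsection{The resolvent}

Let $F\coloneqq\sum_{g,n}\frac1{n!}\sum_d\la\tau_{d_1}\cdots\tau_{d_n}\ra_g\,t_{d_1}\cdots t_{d_n}$. Write $\partial_d=\partial/\partial t_d$, use a prime for $\partial_0$, and set
\begin{equation}
U\coloneqq F'',\qquad\nabla(x)\coloneqq\sum_{d\ge0}\frac{(2d+1)!!}{x^{d+3/2}}\,\partial_d,\qquad R(x)\coloneqq x^{-1/2}+\nabla(x)F'.
\end{equation}
Then $\nabla(x)U=R'(x)$. Let $\cA_+$ be the space of polynomials in $U,U',U'',\dots$ without constant term. We use the Witten--Kontsevich theorem in the following standard form \cite{Wit91,Kon92,BDY16,DYZ21}: every $\partial_a\partial_bF$ lies in $\cA_+$, and
\begin{equation}\label{eq:lenard}
\mathcal D_xR(x)=0,\qquad\mathcal D_x\coloneqq\tfrac14\partial_0^3+(2U-x)\partial_0+U'.
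\end{equation}
The series $U^{(k)}$ are algebraically independent, because the linear part of $U^{(k)}$ is $t_k$ plus a combination of later times. Hence $\partial_0$ is injective on $\cA_+$.

We also use the string and dilaton equations, and the value $\la\tau_{3k-2}\ra_k=1/(24^kk!)$. They give $\la\tau_0^{c+1}\tau_{3k+c-1}\ra_k=1/(24^kk!)$ for $(k,c)\ne(0,0)$. Therefore
\begin{equation}\label{eq:R0}
U\big|_{t=0}=0,\qquad R^{(c)}(x)\big|_{t=0}=\sum_{k\ge0}\frac{(6k+2c-1)!!}{24^kk!}\,x^{-3k-c-\frac12}=(-2\partial_x)^cf(x).
\end{equation}

The next two identities are classical in the theory of the KdV hierarchy. We prove them in our normalization.

\begin{lemma}\label{lem:kdv}
We have
\begin{align}
\nabla(x)R(z)&=\frac{R(x)R'(z)-R'(x)R(z)}{x-z},\label{eq:bracket}\\
\partial_1\nabla(x)F&=(x-U)R(x)-\tfrac16R''(x)-x^{1/2}.\label{eq:d1}
\end{align}
\end{lemma}

\begin{proof}
Put $a=R(x)$, $b=R(z)$ and $B=ab'-a'b$. Since $B$ is antisymmetric in $x$ and $z$, both sides of \eqref{eq:bracket} lie in $(xz)^{-3/2}\cA_+[[x^{-1},z^{-1}]]$. Applying $\nabla(x)$ to $\mathcal D_zb=0$ gives
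\[
\mathcal D_z\nabla(x)b=-(2a'b'+a''b).
\]
On the other hand, \eqref{eq:lenard} gives
\[
ab'''-a'''b=4(z-2U)B-4(x-z)a'b,\qquad a'b'''-a'''b'=4U'B-4(x-z)a'b'.
\]
Since $B'''=(ab'''-a'''b)'+a'b'''-a'''b'$, we find $\mathcal D_zB=-(x-z)(2a'b'+a''b)$. So $\mathcal D_z$ kills the difference of the two sides of \eqref{eq:bracket}. If this difference were nonzero, its leading coefficient in $z$ would be killed by $\partial_0$, which is impossible.

The coefficient of $x^{-5/2}$ in \eqref{eq:bracket} reads $3\partial_1R(z)=(z+U)R'(z)-U'R(z)$. Together with \eqref{eq:lenard}, this shows that the two sides of \eqref{eq:d1} have the same $t_0$-derivative. Both have coefficients in $\cA_+$, so they are equal.
\end{proof}

\section{Proof of the main results}

\subsection{The flows as sums over trees}

Let $\cR_n$ and $\cR_n^*$ be obtained from $\cT_n$ and $\cT_n^*$ by the linear substitution
\begin{equation}\label{eq:subst}
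y_1^{c_1}\cdots y_n^{c_n}\ \longmapsto\ R^{(c_1)}(x_1)\cdots R^{(c_n)}(x_n).
\end{equation}
Under it, multiplication by $y_1+\dots+y_n$ becomes $\partial_0$.

\begin{proposition}\label{prop:flows}
For $n\ge1$, the series $\mathcal W_n\coloneqq\nabla(x_1)\cdots\nabla(x_n)F$ satisfies
\begin{align}
\partial_0\mathcal W_n&=\cR_n-[n=1]\,x_1^{-1/2},\label{eq:W0}\\
\partial_1\mathcal W_n&=\cR_n^*-U\cR_n-\tfrac16\cR_n''-[n=1]\,x_1^{1/2}.\label{eq:W1}
\end{align}
\end{proposition}

\begin{proof}
For $n=1$ these are the definition of $R$ and \eqref{eq:d1}. Let $n\ge2$. By \eqref{eq:bracket}, $\nabla(x_n)R^{(c)}(x_i)$ is the image of $(y_i+y_n)^c\,\frac{y_i-y_n}{x_n-x_i}$ under \eqref{eq:subst}. By the Leibniz rule, lemma \ref{lem:tree} therefore says that
\[
\nabla(x_n)\cR_{n-1}=\cR_n,\qquad\nabla(x_n)\cR^*_{n-1}=\cR_n^*+R'(x_n)\cR_{n-1}.
\]
Since $\nabla(x_n)U=R'(x_n)$, we get $\nabla(x_n)(\cR_{n-1}^*-U\cR_{n-1})=\cR_n^*-U\cR_n$. Both identities follow by induction.
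\end{proof}

\subsection{Proof of the main formula}

\begin{proof}[Proof of theorem \ref{thm:main}]
Set $t=0$ in \eqref{eq:W1}. By the dilaton equation, the left side becomes $\sum_g(2g-2+n)\omega_{g,n}$. By \eqref{eq:R0} and \eqref{eq:mt}, for $n\geq2$ the right side becomes that of \eqref{eq:det}.

To extract coefficients, we expand in the region $|x_1|\gg\dots\gg|x_n|$, where
\[
\frac1{x_j-x_{j^+}}=\sum_{\delta_j\in\mathbb Z}\bigl([\delta_j\ge0]-[j>j^+]\bigr)\,x_j^{-\delta_j-1}x_{j^+}^{\delta_j}.
\]
Fix a tree, and choose the term of index $k_i$ in \eqref{eq:R0} at each vertex $i$. For $j\ne\rho$, the exponent of $x_j$ equals $-d_j-\frac32$ exactly when
\[
\delta_j=d_j-3k_j-c_j+\sum_{l^+=j}\delta_l .
\]
Since $\sum_{i\in T_j}c_i=|T_j|-1$, the unique solution of these equations is \eqref{eq:delta}. The exponent of $x_\rho$ is then fixed by the total degree. It has the required value when $|d|=3|k|-2+n$ in $\cR_n$, and when $|d|=3|k|-3+n$ in $\cR_n^*$.

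Hence the coefficient of $\prod_ix_i^{-d_i-3/2}$ at $t=0$ is $S_g(d)$, in $\cR_n$ if $|d|=3g-2+n$, and in $\cR_n^*$ if $|d|=3g-3+n$. With \eqref{eq:W0}, the first statement proves \eqref{eq:main0}. For $|d|=3g-3+n$, the same coefficient in $\cR_n''=\partial_0^3\mathcal W_n$ is
\[
\la\tau_0^3\tau_{d_1}\cdots\tau_{d_n}\ra_{g-1}\prod_i(2d_i+1)!!=S_{g-1}(d,0,0),
\]
by \eqref{eq:main0}. Now \eqref{eq:W1} gives \eqref{eq:main}.
\end{proof}

\subsection{The coefficients of Eynard and Mitsios}\label{sec:EM}

The polynomial $P_n$ is defined in \cite{EM22} by
\begin{equation}
P_n\coloneqq e^{-p_3/12}\,H\Bigl(\sum_g2^gA_{g,n}\Bigr),\qquad H(\phi)\coloneqq\frac{2^{n-1}e_n^{n-3/2}}{\kappa_n\,\Delta(u)}\,\Delta(\partial_u)\bigl(\sqrt{e_n}\,\phi\bigr),
\end{equation}
where $\kappa_n\coloneqq(-1)^{n-1}\prod_{k=1}^{n-2}2^{-k}(2k-1)!!$, and $P_{r,n}$ is its component of degree $3r-3+n$. By \cite[Lemma 3.1]{EM22}, $H$ is a degree-preserving automorphism of the space of symmetric polynomials. It commutes with $e_1$, and $H^{-1}(s_\mu)$ has the coefficients $\tilde K_{\mu,\lambda}$ in the monomial basis. A priori $P_n$ is a power series. Given this lemma, formula \eqref{eq:EM} amounts to the vanishing of $P_{r,n}$ for $r>\binom{n-1}2$.

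Set $\Theta_n(x,y)\coloneqq\Delta(x)\cT_n$. It is an antisymmetric polynomial in the pairs $(x_i,y_i)$, of degree $\binom{n-1}2$ in $x$ and $n-1$ in $y$, and it depends on $x$ only through differences. By \eqref{eq:mt} it equals $\Delta(x)\det\sL[(1,\dots,1)]$.

\begin{proposition}\label{prop:P}
For $n\ge3$, we have $e_1P_n=\Pi_n$, where
\begin{equation}\label{eq:Pi}
\Pi_n\coloneqq\frac{e_n^{n-2}}{\kappa_n\,\Delta(u)}\ \Theta_n(\hat x,u)\cdot1,\qquad\hat x_i\coloneqq\frac{\partial}{\partial u_i}+\frac{u_i^2}4-\frac1{2u_i},
\end{equation}
and the $\hat x_i$ are placed to the left of the $u_i$.
\end{proposition}

\begin{proof}
Extend $(2d+1)!!$ to all $d\in\mathbb Z$ by its recursion, and consider the formal inverse Laplace transform $(2d+1)!!\,x^{-d-3/2}\mapsto u^{d+1/2}$. It turns $x$ into $2\partial_u$, the operator $-2\partial_x$ into $u$, and $f$ into $u^{-1/2}e^{u^3/24}$. Set $t=0$ in \eqref{eq:W0}, multiply by $\Delta(x)$, and transform each variable. With the string equation we obtain
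\[
2^{n-1}\Delta(\partial_u)\Bigl(\sqrt{e_n}\,e_1\sum_gA_{g,n}\Bigr)=\Theta_n(\partial_u,u)\,\frac{e^{p_3/24}}{\sqrt{e_n}}.
\]
By homogeneity this holds genus by genus. So we may weight the genus $g$ by $2^g$, which replaces $p_3/24$ by $p_3/12$. Finally, conjugation by $e^{p_3/12}/\sqrt{e_n}$ turns $\partial/\partial u_i$ into $\hat x_i$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:EM}]
By \eqref{eq:Pi}, $\Pi_n$ is a Laurent polynomial of degree at most $3\binom{n-1}2-2+n$. Hence $P_{r,n}=0$ for $r>\binom{n-1}2$, which reproves \eqref{eq:EM}. The component of that degree is obtained by replacing $\hat x_i$ with $u_i^2/4$. It equals
\[
\frac{(-1)^{n-1}e_n^{n-2}}{\prod_{k=1}^{n-2}2^k(2k-1)!!}\cdot\frac{\Theta_n(u^2,u)}{\Delta(u)},
\]
and part 3 follows from lemma \ref{lem:KM} in the appendix.

Next we find the extreme powers of $u_n$ in $\Pi_n$. Expand $\cT_n$ at large $x_n$. A tree in which $n$ has $c$ children contributes $y_n^c$ times a series starting with $x_n^{-c-[n\ne\rho]}$.
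\begin{itemize}
\item The quantity $2\deg_{x_n}+\deg_{y_n}$ is largest when $n$ is the root and $c=1$. The corresponding part of $\Theta_n$ is $(-x_n)^{n-2}y_n\Theta_{n-1}$. It gives the highest power of $u_n$, through $\hat x_n\sim u_n^2/4$.
\item The quantity $\deg_{x_n}-\deg_{y_n}$ is largest when $n$ is a leaf. The corresponding part of $\Theta_n$ is $-(-x_n)^{n-2}(y_1+\dots+y_{n-1})\Theta_{n-1}$. It gives the lowest power of $u_n$, since $\hat x_n^{\,n-2}\cdot1$ has lowest term $(-\frac12)^{n-2}(2n-5)!!\,u_n^{2-n}$.
\end{itemize}
We have $\kappa_n/\kappa_{n-1}=-2^{2-n}(2n-5)!!$, and $\Theta_{n-1}(\hat x,u)$ commutes with $u_1+\dots+u_{n-1}$. So \eqref{eq:Pi} gives, for $n\ge3$,
\[
\Pi_n=\frac{e_{n-1}\Pi_{n-1}}{2^{n-2}(2n-5)!!}\,u_n^{2n-4}+(\text{lower powers of }u_n),\qquad\Pi_n\big|_{u_n=0}=e_1\Pi_{n-1}.
\]
Here $e_1$ and $e_{n-1}$ are taken in $u_1,\dots,u_{n-1}$, and $\Pi_2=1$ by \eqref{eq:Pi}. The first identity proves part 2.

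Say that $r$ occurs in $\Pi_n$ if the component of degree $3r-2+n$ is nonzero. If $r$ occurs in $\Pi_{n-1}$, the two identities show that $r+n-2$ and $r$ occur in $\Pi_n$. So all subset sums of $\{1,\dots,n-2\}$ occur. These are all the integers from $0$ to $\binom{n-1}2$, which proves part 1.
\end{proof}

\section{Algorithmic complexity}\label{sec:cx}

\subsection{Evaluating the main formula}

\begin{proof}[Proof of theorem \ref{thm:cx}, part 1]
It suffices to evaluate $S_g(d)$. We work with series in $q$ modulo $q^{g+1}$. The series
\[
f_c(q)\coloneqq\sum_k\frac{(6k+2c-1)!!}{24^kk!}\,q^k,\qquad 0\le c<n,
\]
are computed in $O(n(g+1))$ operations.

For $j\in I\subseteq\{1,\dots,n\}$, let $B_{I,j}=\sum_kB_{I,j,k}\,q^k$, where $B_{I,j,k}$ is the sum \eqref{eq:S} in genus $k$, taken over the trees on $I$ rooted at $j$. The sign attached to an edge depends only on its endpoints, on the vertex set below it, and on the total genus of that set. So the subtrees on $I$ hanging from a vertex $l\notin I$ contribute
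\[
C_{I,l}=\sum_{j\in I}\sum_k\Bigl(\Bigl[1+\sum_{i\in I}(d_i-1)\ge3k\Bigr]-[j>l]\Bigr)B_{I,j,k}\,q^k.
\]
Let $E_{I,l,c}$ be the sum of $\prod_JC_{J,l}$ over the partitions of $I$ into $c$ blocks $J$. Then $E_{\emptyset,l,c}=[c=0]$, while for $I\ne\emptyset$ we have $E_{I,l,0}=0$ and
\[
E_{I,l,c}=\sum_{\min I\in J\subseteq I}C_{J,l}\,E_{I\setminus J,\,l,\,c-1},\qquad B_{I,j}=\sum_cf_c\,E_{I\setminus\{j\},\,j,\,c}.
\]
These relations determine all the series by induction on $|I|$, and $S_g(d)=\sum_jB_{\{1,\dots,n\},j,g}$.

There are $3^n$ pairs $J\subseteq I$, so we perform $O(3^nn^2)$ sums and products of series. Each costs $O(g\log g\log\log g)$ operations \cite{CK91}. In all these series, $24^kk!$ times the coefficient of $q^k$ is an integer with $(g+n)^{O(1)}$ digits. With naive multiplication this gives the bound on bit operations.
\end{proof}

\subsection{A congruence}

Set
\[
G_{g,n}(u)\coloneqq\sum_d\la\tau_0^2\tau_{d_1}\cdots\tau_{d_n}\ra_g\prod_iu_i^{d_i},\qquad u_B\coloneqq\sum_{i\in B}u_i.
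\]

\begin{theorem}\label{thm:cong}
Let $p=2h+1\ge5$ be a prime, let $0\le m<n<p$, and put $r=n-1-m$ and $\theta=h!/2^h$. Then $(mp+r)!\,G_{mh,n}$ has $p$-integral coefficients, and
\begin{equation}\label{eq:cong}
(mp+r)!\;G_{mh,n}\equiv\theta^m\,m!\,r!\ e_1^r\sum_{\mathcal B}\ \prod_{B\in\mathcal B}\Bigl(u_B^{\,p(|B|-1)-h}\prod_{i\in B}u_i^h\Bigr)\pmod p.
\end{equation}
The sum runs over the partitions $\mathcal B$ of $\{1,\dots,n\}$ into $r+1$ blocks. A block of size one contributes the factor $1$.
\end{theorem}

We need two known facts. The first is that intersection numbers of genus $g$ are $p$-integral for $p>2g+1$; see \cite[Theorem 4.6]{LX09} or \cite[Corollary 1.7]{Hol26}. The second is Dijkgraaf's formula (see \cite{LX11}), which reads
\begin{equation}\label{eq:dijk}
\sum_gG_{g,2}=e^{p_3/24}\sum_{k\ge0}\frac{e_1^{k+1}e_2^k}{4^k(2k+1)!!}.
\end{equation}

\begin{proof}
\emph{Step 1: an evolution equation.} Write $G_{g,I}$ for $G_{g,|I|}$ in the variables $u_i$, $i\in I$. The KdV equation $\partial_1U=UU'+\frac1{12}U'''$, with the string and dilaton equations, gives the recursion of \cite{LX11}:
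\[
(2g+|I|-1)\,G_{g,I}=\frac{u_I^3}{12}\,G_{g-1,I}+\sum_{\substack{J\sqcup K=I\\ J,K\ne\emptyset}}\ \sum_{g_1+g_2=g}u_K\,G_{g_1,J}\,G_{g_2,K}.
\]
Introduce commuting variables $\epsilon_i$ with $\epsilon_i^2=0$, and the $\mathbb Q[u]$-linear derivation $\partial$ with $\partial\epsilon_i=u_i\epsilon_i$. The recursion says that $\cG(s)\coloneqq\sum_{g}\sum_{I\ne\emptyset}s^{2g+|I|-1}G_{g,I}\prod_{i\in I}\epsilon_i$ satisfies
\[
\frac{d\cG}{ds}=\cG\,\partial\cG+\frac s{12}\,\partial^3\cG,\qquad\cG(0)=\sum_i\epsilon_i.
\]

Now consider the ring $\mathbb Z_{(p)}[s,v_0,v_1,\dots]$, with $\partial v_k=v_{k+1}$ and $\partial s=0$. Let $X$ be the derivation commuting with $\partial$ such that
\[
Xs=1,\qquad Xv_0=v_0v_1+\frac s{12}v_3.
\]
Degrees will be counted in the $v_k$. The \emph{symbol} of a homogeneous polynomial of degree $l$ in the $v_k$ is the coefficient of $\epsilon_1\cdots\epsilon_l$ after substituting $v_k=\sum_iu_i^k\epsilon_i$. The symbol of a monomial is a monomial symmetric polynomial times a divisor of $l!$. So the symbol map is injective over $\mathbb Q$, and also modulo $p$ when $l<p$.

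By Taylor's formula, the part of degree $l$ of $X^Nv_0|_{s=0}$ has symbol $N!\,G_{g,l}$ if $N=2g+l-1$. It vanishes if there is no such integer $g\ge0$. Since $mp+r=2mh+n-1$, this proves the integrality assertion.

\smallskip
\emph{Step 2: the $p$-curvature.} From now on we work modulo $p$ and modulo terms of degree greater than $n$. The operator $X^p$ is again a derivation. It commutes with $\partial$ and kills $s$. It therefore induces a derivation $\Psi$ on the quotient by $s$, and
\begin{equation}\label{eq:split}
X^{mp+r}v_0\big|_{s=0}=\Psi^m\bigl(X^rv_0|_{s=0}\bigr).
\end{equation}
The components of $\Psi v_0$ have degrees $l=p+1-2g$ and symbols $p!\,G_{g,l}$. If $2<l\le n$, then $2g+1<p$, so the symbol vanishes modulo $p$. If $l=2$, then $g=h$, and only the term $k=h$ of \eqref{eq:dijk} has $p$ in its denominator. Thus $p!\,G_{h,2}\equiv\theta\,e_1^{h+1}e_2^h$, and
\[
\Psi v_0=\frac\theta2\,\partial^{h+1}(v_h^2).
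\]
In particular $\Psi$ raises the degree by exactly one.

Apply $\partial^h$ to this identity. Since $\partial^p$ is a derivation modulo $p$, we get $\Psi v_h=\theta\,v_h\,\partial^pv_h$. Induction on $j$ then gives
\[
\Psi^jv_h=\frac{\theta^j}{j+1}\,\partial^{pj}(v_h^{j+1}),\qquad 0\le j<n.
\]
So the symbol of $\Psi^jv_0/j!$, in variables indexed by a set $B$ of size $j+1$, is
\begin{equation}\label{eq:block}
\theta^j\,u_B^{\,pj-h}\prod_{i\in B}u_i^h.
\end{equation}

\smallskip
\emph{Step 3: conclusion.} The part of degree $n$ of \eqref{eq:split} comes from the part of degree $r+1$ of $X^rv_0|_{s=0}$. The latter has symbol $r!\,G_{0,r+1}=r!\,e_1^r$, so it equals $\partial^r(v_0^{r+1})/(r+1)$. By the Leibniz rule, the part of degree $n$ of \eqref{eq:split} is
\[
\frac{m!}{r+1}\ \partial^r\sum_{j_0+\dots+j_r=m}\ \prod_{a=0}^r\frac{\Psi^{j_a}v_0}{j_a!}.
\]
Its symbol is a sum over ordered partitions into $r+1$ blocks, each weighted by \eqref{eq:block}. Every unordered partition occurs $(r+1)!$ times, and we obtain \eqref{eq:cong}.
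\end{proof}

For example, take $p=5$, $m=1$ and $n=3$, and divide \eqref{eq:cong} by $e_1^2$. It predicts $6!\,\la\tau_2^3\ra_2\equiv1\pmod5$, in agreement with $\la\tau_2^3\ra_2=7/240$.

\subsection{Reduction from the permanent}

Let $\Gamma$ be a simple bipartite graph without isolated vertices, with left and right vertices each labelled $1,\dots,K$. Let its edges be $(a_j,b_j)$ for $1\le j\le M$, so that $K\le M\le K^2$. Denote by $\per\Gamma$ its number of perfect matchings.

At each vertex, mark one incident edge. Put $\xi_j=[\text{edge $j$ is marked at }a_j]$ and $\eta_j=[\text{edge $j$ is marked at }b_j]$, and define
\[
\alpha_j\coloneqq2a_j+\xi_j,\qquad\beta_j\coloneqq2K(K+1+b_j)-\eta_j,\qquad\gamma_j\coloneqq2a_j+2K(K+1+b_j).
\]
These are positive integers bounded by $L\coloneqq4K^2+4K$. Since $\sum_j\xi_j=\sum_j\eta_j=K$, we have $\sum_j(\alpha_j+\beta_j-\gamma_j)=0$. We regard the $\alpha_j,\beta_j,\gamma_j$ as $3M$ distinguishable items.

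\begin{lemma}\label{lem:triples}
Consider the partitions of the items into triples, each consisting of one $\gamma_j$ and of two items of type $\alpha$ or $\beta$ whose sum is $\gamma_j$. Their number is $\per\Gamma\cdot\prod_v(\deg v-1)!$, where $v$ runs over the vertices of $\Gamma$.
\end{lemma}

\begin{proof}
Every $\gamma_j$ lies between $2K^2+4K+2$ and $L$. Two $\alpha$'s add up to at most $4K+2$, and two $\beta$'s to more than $L$. So each triple has the form $\alpha_{j'}+\beta_{j''}=\gamma_j$. By parity, and because $|a_{j'}-a_j|<K$, this equation is equivalent to
\[
a_{j'}=a_j,\qquad b_{j''}=b_j,\qquad\xi_{j'}=\eta_{j''}.
\]
Select the edges $j$ for which $\xi_{j'}=\eta_{j''}=1$. Each vertex lies on exactly one selected edge, so they form a perfect matching. Conversely, given the matching, we may match the unmarked items at each vertex $v$ with the unselected edges at $v$ in any of $(\deg v-1)!$ ways.
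\end{proof}

\begin{proposition}\label{prop:red}
Let $p=2h+1$ be a prime with $h\ge2L$, and set
\[
N_p\coloneqq\Bigl\la\tau_0^2\,\tau_M\prod_{j=1}^M\tau_{h+\alpha_j}\,\tau_{h+\beta_j}\,\tau_{2p-\gamma_j}\Bigr\ra_{M(p-1)}.
\]
Then $(2Mp+M)!\,N_p\equiv C_p\per\Gamma\pmod p$, where
\[
C_p\coloneqq\theta^{2M}(2M)!\,M!\ \prod_v(\deg v-1)!\ \prod_{j=1}^M\frac{(h+1)!}{\alpha_j!\,\beta_j!\,(h+1-\gamma_j)!}
\]
is invertible modulo $p$.
\end{proposition}

\begin{proof}
Apply theorem \ref{thm:cong} with $n=3M+1<p$, $m=2M$ and $r=M$. Extract the coefficient of the monomial with exponents $M$, $h+\alpha_j$, $h+\beta_j$ and $2p-\gamma_j$.

Since $M<h$, the point with exponent $M$ must form a block by itself, and it then absorbs the whole factor $e_1^M$. The other $3M$ points, which correspond to the items, are partitioned into $M$ blocks. None of these is a singleton, because all their exponents are positive.

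For $|B|\ge2$ we have
\[
u_B^{\,p(|B|-1)-h}\equiv\Bigl(\sum_{i\in B}u_i^p\Bigr)^{|B|-2}u_B^{\,h+1}\pmod p.
\]
After removing the factors $u_i^h$, the exponents to be extracted are $\alpha_j$, $\beta_j$ and $p+(h+1-\gamma_j)$. As $h+1<p$, we can compare their digits in base $p$. A block contributes only if it contains exactly $|B|-2$ items of type $\gamma$, and if the last digits of its exponents add up to $h+1$.

A block without an item of type $\gamma$ would have size two and digit sum at most $2L<h+1$. So each of the $M$ blocks contains an item of type $\gamma$, hence exactly one, and it is a triple as in lemma \ref{lem:triples}. Such a triple contributes the multinomial coefficient $(h+1)!/(\alpha_{j'}!\,\beta_{j''}!\,(h+1-\gamma_j)!)$. The product of these coefficients is the same for all partitions, so the congruence follows from lemma \ref{lem:triples}. All factorials in $C_p$ have arguments smaller than $p$.
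\end{proof}

\begin{proof}[Proof of theorem \ref{thm:cx}, parts 2 and 3]
A bipartite graph with an isolated vertex, or with classes of different sizes, has no perfect matching. So let $\Gamma$ be as above. Take the first $M$ primes greater than $4L$. By Chebyshev's estimates they are $O(K^2\log(2K))$, and their product exceeds $2^M\ge\per\Gamma$. By proposition \ref{prop:red} and the Chinese remainder theorem, we recover $\per\Gamma$ in polynomial time from the $M$ numbers $N_p$. Each of them has $3M+3$ marked points and genus polynomial in $M$. Computing $\per\Gamma$ is \#P-hard \cite{Val79}, so our problem is \#P-hard.

Conversely, by \eqref{eq:S}, $24^gg!\,S_g(d)$ is a sum of integers which are indexed by strings of polynomial length and are computable in polynomial time. It is therefore a difference of two \#P functions, and the problem reduces to the permanent. This proves part 2.

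Curticapean \cite[Theorem 1.1]{Cur18} proved that, under \#ETH, there are $\epsilon_0,C>0$ such that perfect matchings of simple bipartite graphs with $N$ vertices and at most $CN$ edges cannot be counted in time $O(2^{\epsilon_0N})$. An algorithm running in time $2^{\epsilon n}(g+n)^{O(1)}$ would count them in time $2^{3C\epsilon N}N^{O(1)}$. This is impossible for $\epsilon<\epsilon_0/(3C)$, which proves part 3.
\end{proof}

\section{Conclusion}

All Witten--Kontsevich intersection numbers are given by one explicit sum over trees, and the $n$-point function by one determinant. The resulting algorithm uses a number of arithmetic operations quasi-linear in $g$ and singly exponential in $n$. Under \#ETH, no other formula can improve the dependence on $n$, except in the base of the exponential.

Two questions are not settled here. First, our bound in $g$ is quasi-linear only for arithmetic operations, which is the cost model of \cite{EM22}. We have not proved a bound of $2^{O(n)}g^{1+o(1)}$ bit operations. Second, theorem \ref{thm:EM} explains the sparsity of the top component of $P_n$ and part of the vanishing in the others. It does not characterize all the vanishing coefficients observed in \cite{EM22}.

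\appendix
\section{A determinant of elementary symmetric polynomials}

\begin{lemma}\label{lem:KM}
Let $Y_n\coloneqq\Theta_n(u^2,u)/\Delta(u)$ and $Z_n\coloneqq\det_{1\le i,j\le n-2}\bigl((j-i+1)e_{2i-j}\bigr)$, with $Z_1=Z_2=1$. Then $Y_n=(-1)^{n-1}Z_n$.
\end{lemma}

\begin{proof}
We have $Y_1=1$ and $Y_2=-1$. Let $n\ge3$. Both $Y_n$ and $Z_n$ are symmetric polynomials of degree at most $n-2$ in $u_n$; for $Y_n$ this was shown in subsection \ref{sec:EM}. They are therefore determined by their values at the $n-1$ points $u_n=-u_i$. By symmetry and induction, it suffices to show that for $u_{n-1}=-u_n=a$,
\[
Y_n=\sigma\,Y_{n-2},\qquad Z_n=\sigma\,Z_{n-2},\qquad\sigma\coloneqq\sum_{l\le n-2}u_l\prod_{\substack{m\le n-2\\ m\ne l}}(u_m^2-a^2).
\]

\emph{The tree sum.} We have $Y_n=\prod_{i<j}(u_i+u_j)\,\cT_n(u^2,u)$. At $x=u^2$ and $y=u$, the prefactor in \eqref{eq:Trec} is $-1/(u_i+u_n)$. So $(u_{n-1}+u_n)\cT_n$ restricts to $-\cT_{n-1}$ evaluated at $y_{n-1}=0$. There the vertex $n-1$ must be a leaf, and we obtain
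\[
-\cT_{n-2}\sum_{l\le n-2}\frac{u_l}{a^2-u_l^2}.
\]
Multiplying by the remaining factors $u_i+u_j$ gives $Y_n=\sigma Y_{n-2}$.

\emph{The determinant.} The case $n=3$ is clear, so let $n\ge4$. Put $E(t)=\prod_i(t+u_i)$ and $z=t^2$. For a polynomial $\phi(t)$ of degree at most $n-3$, let $\Lambda\phi$ be the odd part of $E'\phi-E\phi'$ divided by $2t$, regarded as a polynomial in $z$. The coefficient of $z^{n-2-i}$ in $\Lambda(t^{n-2-j})$ is $(j-i+1)e_{2i-j}$. Hence $Z_n=\det\Lambda$.

Under our specialization $E=w\tilde E$, where $w=z-a^2$ and $\tilde E=\prod_{l\le n-2}(t+u_l)$. Then $\Lambda(w\phi)=w^2\tilde\Lambda\phi$, where $\tilde\Lambda$ is built from $\tilde E$. So $\Lambda$ is block triangular in the bases
\[
(wt^{n-5},\dots,wt,w,\ t,1)\qquad\text{and}\qquad(w^2z^{n-5},\dots,w^2z,w^2,\ w,1),
\]
which are unitriangular with respect to the monomial bases. The first block has determinant $Z_{n-2}$.

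Write $\tilde E=\alpha(z)+t\beta(z)$. Then $\Lambda t=z\,\partial_z(w\beta)$ and $\Lambda1=\partial_z(w\alpha)$. Reducing modulo $w^2$, we find that the second block has determinant
\[
\alpha\beta+2z(\alpha\,\partial_z\beta-\beta\,\partial_z\alpha)\qquad\text{at }z=a^2.
\]
This expression is the even part of $\tilde E'(t)\tilde E(-t)=\sum_l(u_l-t)\prod_{m\ne l}(u_m^2-t^2)$. Its value at $t=a$ is $\sigma$.
\end{proof}

\end{document}
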